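\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\Ah}{\widehat{\As}}
\newcommand{\Ch}{\widehat{\Cs}}
\newcommand{\Ppar}{P^{\parallel}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
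\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Quantum Oracle Classification for Infinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quantum oracle classification with group structure, the unknown oracle belongs to a group, and the task is to find its coset modulo a given subgroup. For finite commutative groups, Zhandry expressed the optimal success probability of $q$ queries as the answer to a counting problem, and showed that parallel queries attain it. Later work covers all finite groups, and parallel queries are also known to be optimal for compact groups.

We remove the finiteness and compactness hypotheses. We give an exact formula for the minimax success probability, approached by parallel queries, for every second countable locally compact commutative group and for every discrete amenable group. Amenability is the exact boundary: a discrete group $\Gamma$ is amenable if and only if parallel queries are optimal for all instances on $\Gamma\times\Z_{10}$. Without it, two adaptive queries can succeed with certainty where no number of parallel queries beats guessing.

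As an application, we find the exact query complexity of multivariate polynomial interpolation over $\R$ and $\C$, which Chen, Childs and Hung left open. We also solve, up to lower-order terms, the remaining case of polynomial extrapolation over finite fields. The answer disproves a conjecture of Zhandry.
\end{abstract}

\section{Introduction}

Suppose that an oracle $A$ lies in a group $\As$ of functions, and that we want to compute $f(A)$ for a homomorphism $f$ onto a group $\Cs$. Zhandry~\cite{Zha15} solved this problem for finite commutative $\As$. Each query multiplies an amplitude by a character of $\As$, so $q$ queries reach a certain set $E_q$ of characters. The best success probability is
\begin{equation}\label{eq:finite}
\frac1{|\Cs|}\max_{e\in\Ah}\bigl|\{z\in\Ch: e+z\in E_q\}\bigr|,
\end{equation}
where hats denote character groups, and a parallel algorithm attains it. Copeland and Pommersheim~\cite{CP21} extended this theorem to arbitrary finite groups.

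Both proofs average over a uniformly random oracle. There is no such oracle when the values are integers or real numbers. This leaves several basic questions outside the theory.

\paragraph{Polynomial Interpolation.} How many queries determine a polynomial of degree at most $d$ in $n$ real or complex variables? Chen, Childs and Hung~\cite{CCH18} showed that $k(n,d)$ queries suffice over $\C$ and $2k(n,d)$ over $\R$, for an explicit number $k(n,d)$ that usually equals $\lceil\binom{n+d}{d}/(n+1)\rceil$. They left lower bounds over both fields open, because the dimension count used for finite fields~\cite{Zha15,CvDHS16} does not apply.

\paragraph{Polynomial Extrapolation.} Here we want $A(0)$ for a univariate polynomial that can only be queried away from $0$. This problem underlies Shamir secret sharing. Over a finite field $\F$, the case $d=2q-1$ is only partly understood. Zhandry showed that the success probability is about $1/q$ when $q$ divides $|\F|-1$, and conjectured the same for all field sizes. One can also ask whether this intermediate behavior persists over $\R$.

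\paragraph{Adaptivity.} Is the optimality of parallel queries a consequence of the group law alone? If it is not, which groups have this property?

\subsection{Our Results}

For an infinite group we use the minimax success probability. The algorithm is told a compact set that contains the oracle, such as a bound on the coefficients, and we take the worst such set. For finite groups this is the usual success probability.

\begin{itemize}
\item \textbf{Commutative groups} (Theorem~\ref{thm:main}). We determine the optimum exactly for every second countable locally compact commutative group, every closed subgroup, and every bounded payoff for approximate answers. Parallel queries are optimal. For countable groups, the formula is \eqref{eq:finite} with $E_q$ replaced by its closure and counting replaced by Haar measure. For linear problems over $\R$, the optimum is $0$ or $1$, according to a geometric criterion.
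\item \textbf{Non-commutative groups} (Theorem~\ref{thm:amenable}). We determine the optimum exactly for every discrete amenable group, every subgroup, and every unitary representation. Again parallel queries are optimal. This covers all solvable groups and all locally finite groups, and contains the theorems of~\cite{Zha15,CP21}.
\item \textbf{Amenability is necessary} (Theorem~\ref{thm:converse}). For every non-amenable discrete group $\Gamma_0$, there is a one-bit problem on $\Gamma_0\times\Z_{10}$ on which two adaptive queries achieve $1$ and two parallel queries achieve $1/2$. For a suitable group, the parallel value stays at $1/2$ for any number of queries.
\end{itemize}

We then evaluate the formula in special cases.

\begin{itemize}
\item Summation over $\Z$ or $\R$ has no quantum speedup.
\item Interpolation takes exactly $k(n,d)$ queries over both $\R$ and $\C$. This supplies both missing lower bounds and halves the upper bound over $\R$.
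\item Extrapolation over $\R$ has a sharp threshold in every degree. Over a large finite field with $d=2q-1$, the success probability is about $1/q$ if $\PGL_2(\F)$ has a subgroup of order $q$, and about $1/(2q)$ otherwise. Zhandry's conjecture therefore fails for $q=5$.
\end{itemize}

Our results concern queries only, and the algorithms need not be efficient. We do not treat groups that are both non-commutative and non-discrete. We leave open whether parallel queries are optimal for all amenable groups of that kind.

\subsection{Our Techniques}

For commutative groups, we replace the uniform distribution by a density $|\theta|^2$, where the Fourier transform of $\theta$ is supported in a small neighborhood $U$ of zero. We keep the oracle in superposition, as in~\cite{CP21,Zha19}. After $q$ queries, the joint state has Fourier support in $E_q+U$. Plancherel's theorem on each coset of $\Ch$ then does the work of the dimension count. Conversely, on a compact set of oracles, a parallel algorithm can imitate every character in $E_q+U$. So the two bounds meet as $U$ shrinks.

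For a non-commutative group we do not have such a $\theta$. We use almost invariant finite sets instead. The difficulty is that the algorithm may depend on the set, so the error must tend to zero uniformly over all algorithms. We prove this one query at a time, using nuclearity of the group $C^*$-algebra.

The converse exploits the failure of this step. Adaptive queries can apply two commuting representations to one register, while parallel queries must apply them to different registers. For the left and right regular representations of a non-amenable group, the first product fixes a vector and the second has a spectral gap. This is the classical source of the difference between maximal and minimal tensor products; see~\cite{BO08}.

\subsection{Related Work}

Besides~\cite{Zha15,CP21}, the closest results are those of Chiribella, D'Ariano and Perinotti~\cite{CDP08}, Bavaresco, Murao and Quintino~\cite{BMQ22}, and Hayashi~\cite{Hay25}. They prove optimality of parallel strategies for finite or compact groups, in the last two papers even against indefinite causal order. Hayashi~\cite{Hay16} optimizes a single probe state by Fourier analysis, also for non-compact groups. Averaging over almost invariant sets comes from the Hunt--Stein theorem in statistics.

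Childs~\cite{Chi26} and Augustino et al.~\cite{ACF26} recently proved lower bounds for problems on real matrices, such as the trace and the determinant. They use the fact that few matrix-vector queries produce only low-rank frequencies. Our commutative lower bound starts from the same observation about Fourier support, and turns it into the exact optimum for every instance.

\section{Preliminaries}\label{sec:prelim}

Outside Section~\ref{sec:noncomm}, commutative groups are locally compact and second countable, and Hilbert spaces are separable. We refer to~\cite{Fol16} for harmonic analysis. The group $\Ah$ of continuous characters of $\As$ is written additively, so $(e+e')(A)=e(A)e'(A)$. Haar measures are normalized so that the Fourier transform $\widehat F(e)=\int F(A)\overline{e(A)}\,dA$ is unitary.

If $\Bs$ is a closed subgroup and $\Cs=\As/\Bs$, then $\Ch$ is the closed subgroup of characters of $\As$ that are trivial on $\Bs$. Weil's formula states that $\int_{\Ah}h(e)\,de=\int_{\Ah/\Ch}\int_{\Ch}h(e+z)\,dz\,d\dot e$ for a suitable Haar measure $d\dot e$. For $\phi\in L^2(\Ch)$, we write $\check\phi(c)=\int\phi(z)\overline{z(c)}\,dz$.

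\paragraph{Quantum query model.} An oracle for a group $\Gamma$ is a strongly continuous unitary representation $\pi$ on a Hilbert space $\Vs$. A $q$-query algorithm chooses a workspace $\Ws$, a unit vector $\psi\in\Vs\otimes\Ws$, and unitaries $W_1,\dots,W_q$. It applies a measurement (a POVM) to
\[
\psi_g=W_q\,\pi(g)\cdots W_1\,\pi(g)\,\psi,
\]
where $\pi(g)$ acts on $\Vs$. It is \emph{parallel} if it measures $(\pi(g)^{\otimes q}\otimes 1)\psi$ for some $\psi\in\Vs^{\otimes q}\otimes\Ws$. This is a special case of the general model.

For a commutative group $\As$, the spectral theorem identifies $\Vs$ with a space $L^2(\Omega)$ on which $\pi(A)$ is multiplication by $s_\omega(A)$, for a measurable map $\omega\mapsto s_\omega\in\Ah$. Let $S$ be the essential range of this map, and define
\[
E_q=\overline{S+\dots+S}\qquad(q\text{ summands}),\qquad E_0=\{0\}.
\]
The main example is a group of functions $A:\Xs\to G$, queried by $|x,y\rangle\mapsto|x,y+A(x)\rangle$ on $L^2(\Xs\times G)$. Here $A(x)$ is jointly continuous and the measure on $\Xs$ has full support. A Fourier transform on $G$ shows that $S$ is the closure of the set of characters $A\mapsto\xi(A(x))$, for $x\in\Xs$ and $\xi\in\widehat G$. This is the model of~\cite{Zha15} for finite $\Xs$ and $G$, and of~\cite{CCH18} for $G=\R$ or $\C$.

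\section{Oracle Classification in an Infinite Group}

An instance consists of a group $\Gamma$, a closed subgroup $H$ and an oracle $\pi$. Given queries to $\pi(g)$, the algorithm should output the coset $gH$. For a discrete group, its \emph{score} on $g$ is the probability that it does so.

In the commutative case we write $\As,\Bs$ for $\Gamma,H$, and $f:\As\to\Cs$ for the quotient map. Here we also allow approximate answers. Fix a Borel \emph{payoff} $w:\Cs\to[0,1]$. The score on $A$ is the expectation of $w(c-f(A))$, where $c$ is the output. The indicator of $\{0\}$ asks for the exact answer, and the indicator of a ball of radius $r$ asks for \emph{precision} $r$.

The value of the instance is
\[
P_q=\inf_{K\subseteq\Gamma\text{ compact}}\ \ \sup_{q\text{-query algorithms}}\ \ \inf_{g\in K}\ (\text{score on }g).
\]
For a prior $\mu$, that is, a Radon probability measure on $\Gamma$, let $P_q(\mu)$ be the supremum of the average score. Define $\Ppar_q$ and $\Ppar_q(\mu)$ in the same way with parallel algorithms. Clearly $\Ppar_q\le P_q$.

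\begin{lemma}\label{lem:prior}
For every prior $\mu$, we have $P_q\le P_q(\mu)$ and $\Ppar_q\le\Ppar_q(\mu)$.
\end{lemma}
\begin{proof}
An algorithm that scores at least $p$ throughout $K$ has average score at least $p\,\mu(K)$. Choose $K$ with $\mu(K)$ close to $1$.
\end{proof}

For a finite group, multiplying the oracle by a known random element shows that $P_q$ is the optimum for the uniform prior. For an infinite group one could also demand one algorithm for all of $\Gamma$. Its worst-case score is at most $P_q$, so our lower bounds apply to it. However, under that convention parallel queries fail to be optimal already for $\Z^3$, as Section~\ref{sec:interp} shows.

\section{Our Main Theorem}\label{sec:main}

For an open set $T\subseteq\Ch$, define
\[
\Lambda_w(T)=\sup\Bigl\{\int_{\Cs}w(c)\,|\check\phi(c)|^2\,dc\ :\ \phi\in L^2(T),\ \|\phi\|\le1\Bigr\}.
\]
This measures how well a function with frequencies in $T$ can concentrate on the payoff. For intervals, it is the quantity studied by Slepian and Pollak~\cite{SP61}. For $e\in\Ah$ and an open neighborhood $U$ of $0$ in $\Ah$, let
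\[
T_{e,U}=\{z\in\Ch:e+z\in E_q+U\},\qquad \beta(U)=\sup_{e\in\Ah}\Lambda_w(T_{e,U}).
\]

\begin{theorem}\label{thm:main}
For every commutative instance, every payoff $w$ and every $q\geq1$,
\[
P_q=\Ppar_q=\inf_U\beta(U).
\]
Moreover, $P_q(\nu)\le\beta(U)$ whenever the prior $\nu$ has density $|\theta|^2$ with $\widehat\theta$ supported in a compact subset of $U$.
\end{theorem}

The value $P_q$ is also the limit of the average-case optima for any priors $\mu_n$ that become uniform, in the sense that the total variation distance from $\mu_n$ to each fixed translate of it tends to $0$. Indeed, translates of $\nu$ satisfy the same hypothesis as $\nu$, and $\mu_n*\nu$ is a mixture of them. So $P_q(\mu_n*\nu)\le\beta(U)$. Dominated convergence gives $\|\mu_n*\nu-\mu_n\|\to0$, and with Lemma~\ref{lem:prior} we get $P_q(\mu_n)\to P_q$.

We first derive two forms of the theorem that are easier to apply.

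\begin{corollary}\label{cor:discrete}
Let $\As$ be countable and discrete, and require the exact answer. With $\vol$ the Haar probability measure on $\Ch$,
\[
P_q=\max_{e\in\Ah}\ \vol\{z\in\Ch:e+z\in E_q\}.
\]
\end{corollary}
\begin{proof}
Here $\Lambda_w(T)=\sup|\int_T\phi|^2=\vol(T)$. The set in the statement lies in $T_{e,U}$ for every $U$, so its measure is at most $P_q$.

Conversely, take a decreasing neighborhood base $U_n$ and points $e_n$ with $\vol(T_{e_n,U_n})\ge P_q-1/n$. Since $\Ah$ is compact and metrizable, we may assume $e_n\to e$. If $z$ lies in infinitely many $T_{e_n,U_n}$, then $e+z\in E_q$, because $E_q$ is closed. By Fatou's lemma, these $z$ have measure at least $P_q$.
\end{proof}

For finite $\As$ this is \eqref{eq:finite}.

\begin{corollary}\label{cor:real}
Let $f:\R^N\to\R^t$ be linear and onto, with $t\ge1$, and suppose that $S\subseteq\R^N$ is invariant under positive scaling. Define
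\[
\delta_q=\inf_{e\in\R^N}\ \max_{z\in\Ch,\ |z|\le1}\dist(e+z,E_q).
\]
If $\delta_q=0$, then $P_q=1$ for every precision $r>0$. If $\delta_q>0$, then $P_q=0$ for every $r>0$, and for each fixed prior $\mu$ with a density, $P_q(\mu)\to0$ as $r\to0$.
\end{corollary}
\begin{proof}
Suppose $\delta_q=0$. By scaling, for each $U$ the sets $T_{e,U}$ contain arbitrarily large balls. The value of $\Lambda_w$ on a ball tends to $1$ as its radius grows. So $P_q=1$.

Suppose $\delta=\delta_q/2>0$. By scaling, for every $e$ and every cube $Q\subseteq\Ch$ of side $\ell$, some point of $e+Q$ is at distance at least $\delta\ell$ from $E_q$. Fix an integer $m\ge\max(2,2\sqrt t/\delta)$ and divide $Q$ into $m^t$ equal cubes. One of them, shifted by $e$, lies entirely at distance at least $\delta\ell/2$ from $E_q$. Discard it and repeat inside the others. After $k$ rounds we find that, if $U$ is the open ball of radius $\delta m^{-k}/2$, every $T=T_{e,U}$ fills at most a fraction $\eta=(1-m^{-t})^k$ of every unit cube.

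We now use a large sieve argument, as in~\cite{DL92}. Fix a Schwartz function $\kappa$ on $\Ch$ with $\check\kappa=1$ on the ball of radius $r$. If $\check h$ is supported in that ball, then $h=h*\kappa$. So $|h|^2\le\|\kappa\|_1\,(|h|^2*|\kappa|)$, and
\[
\int_T|h|^2\le\|\kappa\|_1\|h\|^2\sup_y\int_T|\kappa(z-y)|\,dz\le C\eta\|h\|^2,
\]
with $C$ independent of $e$ and $k$. Now $\Lambda_w(T)$ is the squared norm of the product of two projections, onto $L^2(T)$ and onto these functions $h$. Hence $\beta(U)\le C\eta$, which tends to $0$ as $k$ grows.

For the last claim, fix $U$ and $\nu$ as in the theorem, with $\beta(U)$ computed for precision $1$. Let $\nu_r$ be the image of $\nu$ under $A\mapsto rA$. The theorem, applied with $U/r$ and precision $r$, bounds the value of each translate of $\nu_r$ by the same number $\beta(U)$. The same bound holds for the mixture $\mu*\nu_r$, which tends to $\mu$ in total variation as $r\to0$. Finally, $\beta(U)$ can be made arbitrarily small.
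\end{proof}

The neighborhood $U$ cannot be omitted from the theorem. Consider the trace of a real $2\times2$ matrix with one matrix-vector query. The set $E_1$ consists of the singular matrices, and $\Ch$ of the scalar matrices. Each coset of $\Ch$ thus meets $E_1$ in at most two points. Yet $\left(\begin{smallmatrix}z&L\\0&z\end{smallmatrix}\right)$ is within $z^2/L$ of $E_1$ for every $L>0$. So $\delta_1=0$ and $P_1=1$.

\subsection{The Algorithm}

Fix a compact set $K\subseteq\As$ and $\epsilon>0$. Let $U=\{u\in\Ah:\max_{A\in K}|u(A)-1|<\epsilon\}$, which is an open neighborhood of $0$. Fix $e$ with $T=T_{e,U}$ nonempty, and a unit vector $\phi\in L^2(T)$.

For $s\in S$, choose a unit vector $v^s\in L^2(\Omega)$ supported where $s_\omega\in s+U$. Then $\|\pi(A)v^s-s(A)v^s\|\le\epsilon$ for $A\in K$. Since $U$ is open, $E_q+U=S+\dots+S+U$. So $T$ is covered by the open sets $\{z:e+z\in s_1+\dots+s_q+U\}$ with $s_i\in S$, and countably many of them suffice. Assign each $z\in T$ to the first of these that contains it, and put $v_z=v^{s_1}\otimes\dots\otimes v^{s_q}$. Then $z\mapsto v_z$ is measurable, and
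\[
\|\pi(A)^{\otimes q}v_z-(e+z)(A)\,v_z\|\le(q+1)\epsilon\qquad(A\in K).
\]

Let $V:L^2(T)\to\Vs^{\otimes q}\otimes L^2(T)$ be the isometry $(V\phi)(z)=\phi(z)v_z$. The algorithm prepares $V\phi$ and makes $q$ parallel queries. For $A\in K$, the result is within $(q+1)\epsilon$ of
\[
e(A)\,V\phi_A,\qquad\text{where }\phi_A(z)=z(f(A))\,\phi(z).
\]
On the range of $V$, the algorithm undoes $V$, applies the Fourier transform, and measures $c\in\Cs$. On the orthogonal complement it outputs $0$. Since $\check\phi_A(c)=\check\phi(c-f(A))$, its score on each $A\in K$ is at least $\int w|\check\phi|^2-2(q+1)\epsilon$. Optimizing $e$ and $\phi$ and letting $\epsilon\to0$ gives $\Ppar_q\ge\inf_U\beta(U)$.

\subsection{The Lower Bound}

Fix $U$. The following inequality replaces the dimension count.

\begin{lemma}\label{lem:fibre}
Let $F\in L^2(\As)$, and suppose that $\widehat F$ vanishes outside $E_q+U$. Then for all $c\in\Cs$,
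\[
\int_{\As}w(c-f(A))\,|F(A)|^2\,dA\le\beta(U)\,\|F\|^2.
\]
\end{lemma}
\begin{proof}
Both sides are continuous in $F$, and $E_q+U$ is open. So we may assume that $\widehat F$ is continuous with compact support in $E_q+U$. For $b\in\Cs$, put $F_e(b)=\int_{\Ch}\widehat F(e+z)z(b)\,dz$. Its modulus depends only on the coset $\dot e$. For $y\in\Ch$, we apply Plancherel on $\As$, then Weil's formula, then Plancherel on $\Cs$:
\begin{align*}
\int_{\As}\overline{y(f(A))}\,|F(A)|^2\,dA
&=\int_{\Ah/\Ch}\int_{\Ch}\widehat F(e+z)\overline{\widehat F(e+z-y)}\,dz\,d\dot e\\
&=\int_{\Ah/\Ch}\int_{\Cs}\overline{y(b)}\,|F_e(b)|^2\,db\,d\dot e.
\end{align*}
A finite measure is determined by its Fourier transform. Hence the image of $|F|^2dA$ under $f$ has density $\int|F_e(b)|^2\,d\dot e$. The left side of the lemma therefore equals
\[
\int_{\Ah/\Ch}\int_{\Cs}w(b)\,|F_e(c-b)|^2\,db\,d\dot e.
\]
We have $F_e(c-b)=\check\phi_e(b)$ for $\phi_e(z)=\widehat F(e+z)z(c)$, which is supported in $T_{e,U}$. So the inner integral is at most $\beta(U)\|\phi_e\|^2$. Finally, $\int\|\phi_e\|^2\,d\dot e=\|F\|^2$.
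\end{proof}

Let $\theta\in L^2(\As)$ be a unit vector with $\widehat\theta$ supported in a compact set $Z\subseteq U$. Given any $q$-query algorithm, consider the unit vector $\Psi(A)=\theta(A)\psi_A$ in $L^2(\As;\Vs\otimes\Ws)$.

We claim that after $t$ queries, the Fourier transform of the corresponding vector vanishes outside the closed set $Z+E_t$. This holds for $t=0$. The unitaries $W_t$ do not depend on $A$, so they commute with the Fourier transform. A query multiplies the component at $\omega\in\Omega$ by the character $s_\omega$, which translates its Fourier transform by $s_\omega$. Since $s_\omega\in S$ for almost every $\omega$, and $E_t+S\subseteq E_{t+1}$, the claim follows.

By Naimark's dilation theorem and the spectral theorem, the final measurement has the following form. It applies an isometry $V$ into some $L^2(\Omega')$, measures $\omega\in\Omega'$, and outputs a measurable function $c(\omega)$. Put $F_\omega(A)=(V\Psi(A))(\omega)$. For almost every $\omega$, the transform $\widehat F_\omega$ vanishes outside $E_q+U$. By Lemma~\ref{lem:fibre}, the average score under the prior $|\theta|^2dA$ is
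\[
\int_{\Omega'}\int_{\As}w(c(\omega)-f(A))\,|F_\omega(A)|^2\,dA\,d\omega\le\beta(U)\int_{\Omega'}\|F_\omega\|^2\,d\omega=\beta(U).
\]
Lemma~\ref{lem:prior} gives $P_q\le\beta(U)$, which proves Theorem~\ref{thm:main}.\qed

\section{Non-commutative Groups}\label{sec:noncomm}

In this section $\Gamma$ is a discrete group of any cardinality, $H$ is any subgroup, and the exact coset is required. Recall that $\Gamma$ is \emph{amenable} if it has a net of finite sets $F_i$ with $|F_ih\,\triangle\,F_i|/|F_i|\to0$ for every $h\in\Gamma$. Unitary representations of $\Gamma$ extend to the full group $C^*$-algebra $C^*(\Gamma)$. Let $J_q\subseteq C^*(\Gamma)$ be the kernel of $\pi^{\otimes q}$, where $\pi^{\otimes0}$ is the trivial representation.

A representation $\rho$ is \emph{induced from $H$} if it comes with orthogonal projections $Q_y$, for $y\in\Gamma/H$, such that
\begin{equation}\label{eq:induced}
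\sum_yQ_y=1,\qquad\rho(g)Q_y\rho(g)^{-1}=Q_{gy}.
\end{equation}
Equivalently, $\rho=\operatorname{Ind}_H^\Gamma\tau$, where $\tau$ is the action of $H$ on the range of $Q_H$. Let $\Pi_{\rho,q}$ project onto the vectors annihilated by $\rho(J_q)$. These form the largest subrepresentation of $\rho$ that is weakly contained in $\pi^{\otimes q}$.

\begin{theorem}\label{thm:amenable}
If $\Gamma$ is amenable, then
\[
P_q=\Ppar_q=\max_{\rho\text{ induced from }H}\|Q_H\Pi_{\rho,q}\|^2.
\]
\end{theorem}

For finite $\Gamma$ we may take $\tau$ irreducible. By Schur's lemma, $Q_H\Pi_{\rho,q}Q_H$ is then a multiple of $Q_H$. Taking traces shows that the multiple is $\operatorname{rank}\Pi_{\rho,q}/\dim\rho$. This is the formula of~\cite{CP21}.

The proof uses two standard facts.
\begin{enumerate}
\item[(F1)] A state on a $C^*$-algebra that vanishes on the kernel of a representation $\sigma$ is a pointwise limit of convex combinations of vector states of $\sigma$~\cite[Section 3.4]{Dix77}.
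\item[(F2)] Let $\Gamma$ be amenable, and let $\sigma$ be a representation of $C^*(\Gamma)$ with kernel $J$. Then the kernel of $\sigma\otimes\mathrm{id}$ on $C^*(\Gamma)\otimes_{\min}B(\Vs)$ is the closed span of the elements $j\otimes b$ with $j\in J$. This holds because $C^*(\Gamma)$ and its quotients are nuclear and the maximal tensor product is exact~\cite[Sections 2.6, 3.7 and 9.4]{BO08}.
\end{enumerate}

\subsection{The Algorithm}

This half does not need amenability. Let $\rho$ be induced from $H$, let $\zeta$ be a unit vector annihilated by $\rho(J_q)$, and let $K\subseteq\Gamma$ be finite. Let $G$ be the Gram matrix of the vectors $a_g=\rho(g)\zeta$, for $g\in K$. By (F1), there is a parallel input state $\psi$ for which the vectors $b_g=(\pi(g)^{\otimes q}\otimes1)\psi$ have a Gram matrix $G'$ as close to $G$ as we like. Choose it so that $\|G^{1/2}-G'^{1/2}\|\le\epsilon$.

Polar decomposition gives partial isometries $V,V'$ with $a_g=VG^{1/2}|g\rangle$ and $V'^*b_g=G'^{1/2}|g\rangle$. The contraction $Y=VV'^*$ thus satisfies $\|Yb_g-a_g\|\le\epsilon$. Measure with the operators $Y^*Q_yY$, adding $1-Y^*Y$ to an arbitrary outcome. On $g\in K$, the success probability is at least
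\[
\|Q_{gH}\,\rho(g)\zeta\|^2-2\epsilon=\|Q_H\zeta\|^2-2\epsilon.
\]
Hence $\Ppar_q\ge\|Q_H\Pi_{\rho,q}\|^2$.

\subsection{The Lower Bound}

Let $R$ be the right regular representation, $(R_h\Psi)(g)=\Psi(gh)$. For an algorithm with final states $\psi_g$, put
\[
\Psi_i=|F_i|^{-1/2}\sum_{g\in F_i}|g\rangle\otimes\psi_g.
\]

\begin{lemma}\label{lem:uniform}
For each $t\ge0$ and $j\in J_t$, we have $\|R(j)\Psi_i\|\to0$, uniformly over all $t$-query algorithms.
\end{lemma}
\begin{proof}
For $t=0$, amenability gives $\|R_h\Psi_i-\Psi_i\|\to0$ for each $h\in\Gamma$. By linearity and density, $\|R(j)\Psi_i-\pi^{\otimes0}(j)\Psi_i\|\to0$ for every $j\in C^*(\Gamma)$. These norms do not depend on the algorithm.

Let $t\ge1$, and let $\Psi_i'$ be the corresponding vector just before the last query. Then $\Psi_i=W_tO\Psi'_i$, where $(O\Psi)(g)=\pi(g)\Psi(g)$. The unitary $W_t$ commutes with $R$. As in~\cite{CP21}, we have $R_hO=O\,(R_h\otimes\pi(h))$. Let $\Delta:C^*(\Gamma)\to C^*(\Gamma)\otimes_{\min}B(\Vs)$ extend the map $h\mapsto h\otimes\pi(h)$. It follows that
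\[
\|R(j)\Psi_i\|=\|(R\otimes\mathrm{id})(\Delta j)\,\Psi'_i\|.
\]
For $j\in J_t$ we have $(\pi^{\otimes(t-1)}\otimes\mathrm{id})(\Delta j)=\pi^{\otimes t}(j)=0$. By (F2), $\Delta j$ is within $\epsilon$ of a finite sum $\sum_kj_k\otimes b_k$ with $j_k\in J_{t-1}$. This sum depends on neither $i$ nor the algorithm. Therefore
\[
\|R(j)\Psi_i\|\le\epsilon+\sum_k\|b_k\|\,\|R(j_k)\Psi'_i\|,
\]
and the lemma follows by induction.
\end{proof}

We may index the sets so that there are also numbers $\epsilon_i>0$ with $\epsilon_i\to0$. For each $i$, choose a $q$-query algorithm that succeeds with probability at least $P_q-\epsilon_i$ throughout $F_i$. After an isometry that does not depend on $g$, its measurement consists of orthogonal projections $M^i_y$. This isometry does not affect Lemma~\ref{lem:uniform}. Define
\[
(Q^i_y\Psi)(g)=M^i_{gy}\Psi(g).
\]
These projections satisfy \eqref{eq:induced} with respect to $R$. Also, $\|Q^i_H\Psi_i\|^2$ is the average success probability on $F_i$.

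Take the Hilbert space ultraproduct along an ultrafilter that contains all tails of the net. The operators $R_g$ give a representation $\rho$. The $Q^i_y$ give mutually orthogonal projections $Q_y$ with $\rho(g)Q_y\rho(g)^{-1}=Q_{gy}$. The $\Psi_i$ give a unit vector $\zeta$ with $\|Q_H\zeta\|^2\ge P_q$. By density, $\rho(j)$ is the ultraproduct of the operators $R(j)$ for every $j\in C^*(\Gamma)$. So Lemma~\ref{lem:uniform} gives $\rho(J_q)\zeta=0$.

The projection $Q=\sum_yQ_y$ may be smaller than $1$, but it commutes with $\rho$. If $Q=0$, then $P_q=0$ and we are done. Otherwise, the restriction of $\rho$ to the range of $Q$ is induced from $H$. The vector $Q\zeta$ has norm at most $1$, is annihilated by $\rho(J_q)$, and satisfies $Q_HQ\zeta=Q_H\zeta$. For this restriction, $P_q\le\|Q_H\Pi_{\rho,q}\|^2$. This proves Theorem~\ref{thm:amenable}.\qed

\subsection{Amenability Is Necessary}

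\begin{theorem}\label{thm:converse}
In both of the following, $H$ has index $2$.
\begin{enumerate}
\item For every non-amenable discrete group $\Gamma_0$, some instance on $\Gamma_0\times\Z_{10}$ has $P_2=1$ and $\Ppar_2=1/2$.
\item For the free group $\Gamma_0$ of countably infinite rank, some instance on $\Gamma_0\times\Z_4$ has $P_2=1$ and $\Ppar_q=1/2$ for all $q$.
\end{enumerate}
\end{theorem}

The expression in Theorem~\ref{thm:amenable} is always at most $\Ppar_q$, so the formula fails for these instances too.

Write $L_g|x\rangle=|gx\rangle$ and $R_g|x\rangle=|xg^{-1}\rangle$ for the regular representations. We use Fell's absorption principle: the tensor product of a regular representation with any representation is a multiple of the regular one. We also use Kesten's criterion: a non-amenable group has a finitely supported probability measure $\mu$ with $\|L(\mu)\|<1$. See~\cite[Sections 2.5 and 2.6]{BO08} for both.

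\paragraph{Part 1.} Let $\Vs=\Vs_0\oplus\Vs_1\oplus\Vs_2=\C\oplus\ell^2(\Gamma_0)\oplus\ell^2(\Gamma_0)$, and let $\omega$ be a primitive fifth root of unity. For $(g,a,b)\in\Gamma_0\times\Z_5\times\Z_2$, set
\[
\pi(g,a,b)=1\ \oplus\ \omega^aL_g\ \oplus\ (-1)^b\omega^{-a}R_g.
\]
The goal is to find $b$.

The adaptive algorithm starts in an equal superposition of $\Vs_0$ and the identity element $|1\rangle\in\Vs_1$. It queries, exchanges $\Vs_1$ with $\Vs_2$, and queries again. Since $R_gL_g|1\rangle=|1\rangle$, the second branch ends as $(-1)^b|1\rangle\in\Vs_2$. Measuring the relative sign gives $b$ with certainty.

Now consider two parallel queries, with $a$ and $b$ uniform and $g$ drawn from a measure $\mu$. Give $\Vs_0,\Vs_1,\Vs_2$ the charges $0,1,-1$. The total charges $-2,\dots,2$ are distinct modulo $5$, so averaging over $a$ removes all coherence between them. Within each nonzero total charge, $b$ contributes only a global sign.

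The component of charge $0$ is $v+(-1)^b\kappa(g)v'$. Here $v$ is the part of the input in $\Vs_0\otimes\Vs_0$, and $v'$ is the part in $(\Vs_1\otimes\Vs_2)\oplus(\Vs_2\otimes\Vs_1)$, both including the workspace. By Fell's principle, $\kappa$ is a multiple of $L$. So the averaged states for $b=0$ and $b=1$ differ by at most $4\|L(\mu)\|$ in trace norm. Convolution powers of Kesten's measure make this arbitrarily small. Lemma~\ref{lem:prior} gives $\Ppar_2=1/2$.

\paragraph{Part 2.} Let $D$ be the free product of countably many copies of $\Z_2$, with generators $t_1,t_2,\dots$. Let $\Vs=\C\oplus\ell^2(D)\oplus\ell^2(D)$, and define the self-adjoint operators $h_a=0\oplus L_{t_a}\oplus(-R_{t_a})$. Name the free generators of $\Gamma_0$ as $g_{a,m}$, for $a,m\ge1$. Let $g_{a,m}$ act by $\exp(ih_a/m)$, and let $b\in\Z_4$ act by $1\oplus i^b\oplus i^b$. The goal is to find $b\bmod2$.

The two actions of $\Gamma_0$ on $\ell^2(D)$ commute. Their product fixes $|1\rangle$, because $(L_{t_a}-R_{t_a})|1\rangle=0$. So the adaptive algorithm above again finds the sign $(-1)^b$.

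For $q$ parallel queries, let $H_a$ be the sum of $h_a$ over the $q$ registers. Let $N$ count the registers that are outside the summand $\C$. It commutes with each $H_a$, and $H_a^2$ equals $N$ plus $q(q-1)$ cross terms $h_a\otimes h_a$. By Fell's principle, $\|\sum_{a\le n}h_a\otimes h_a\|$ is the norm of the adjacency operator of the $n$-regular tree, which is at most $2\sqrt n$. Hence
\[
\Bigl\|\frac1n\sum_{a\le n}H_a^2-N\Bigr\|\le\eta:=\frac{2q^2}{\sqrt n}.
\]

Let $b$ be uniform, and let $g$ be a product of $m^2s$ independent uniform letters from $\{g_{a,m}^{\pm1}:a\le n\}$. Averaging over one letter gives the channel $\mathrm{id}+m^{-2}\Ls+O(m^{-4})$, where
\[
\Ls X=\frac1n\sum_{a\le n}\Bigl(H_aXH_a-\tfrac12H_a^2X-\tfrac12XH_a^2\Bigr).
\]
So as $m\to\infty$, the average over $g$ tends to $\exp(s\Ls)$. These estimates are for the norm induced by the trace norm, and are uniform in the workspace.

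Consider the block of $X$ between eigenvalues $k\ne l$ of $N$. By Cauchy--Schwarz, $\Ls$ acts on this block as $-(k+l)/2$ plus a map of norm at most $\sqrt{(k+\eta)(l+\eta)}+\eta$. For large $n$, this norm is less than $(k+l)/2$ for all $0\le k<l\le q$. So all off-diagonal blocks decay exponentially in $s$. The diagonal blocks do not depend on $b$. Lemma~\ref{lem:prior} gives $\Ppar_q=1/2$.\qed

\section{Applications}

\subsection{Summation}

Given $A:\{1,\dots,n\}\to G$, we want $\sum_xA(x)$. For finite $G$, quantum algorithms save about a $1/|G|$ fraction of the queries~\cite{Zha15}.

\begin{theorem}
For $G=\Z$, and for $G=\R$ with any precision, $P_q=0$ for all $q<n$.
\end{theorem}

Every element of $E_q\subseteq\widehat G^n$ has a zero coordinate, and $\Ch$ is the diagonal. For $G=\Z$, a coset of the diagonal circle contains at most $n$ such elements, so Corollary~\ref{cor:discrete} gives $0$. For $G=\R$, the numbers $z$ for which $e+z(1,\dots,1)/\sqrt n$ is within $\delta$ of $E_q$ lie in $n$ intervals of length $2\delta\sqrt n$. These cover $[-1,1]$ only if $\delta\ge n^{-3/2}$, so Corollary~\ref{cor:real} gives $0$.\qed

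\subsection{Polynomial Interpolation}\label{sec:interp}

Let $\K$ be $\R$ or $\C$, and let $n,d\ge1$. The oracle evaluates a polynomial on $\K^n$ of total degree at most $d$, and we want its $D=\binom{n+d}d$ coefficients. Define
\[
k(n,d)=\begin{cases}
n+1&\text{if }d=2,\\
\lceil D/(n+1)\rceil+1&\text{if }(n,d)\in\{(4,3),(2,4),(3,4),(4,4)\},\\
\lceil D/(n+1)\rceil&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:interp}
Fix any precision $r>0$.
\begin{enumerate}
\item If $q<k(n,d)$, then $P_q=0$.
\item If $q\ge k(n,d)$, then for every $\epsilon>0$, one parallel $q$-query algorithm succeeds with probability at least $1-\epsilon$ on every polynomial.
\end{enumerate}
\end{theorem}

Part 2 needs no bound on the coefficients. Part 1 is proved through Corollary~\ref{cor:real}, so it also applies to coefficients drawn uniformly from a fixed ball: the best success probability then tends to $0$ with $r$.

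For the proof, identify $\Ah$ with $\K^D$. Then $E_q$ is the closure of the image of the polynomial map
\[
Z:\K^{(n+1)q}\to\K^D,\qquad Z(x,y)=\Bigl(\sum_{i=1}^qy_i\,x_i^\alpha\Bigr)_{|\alpha|\le d}.
\]
The Alexander--Hirschowitz theorem~\cite{AH95} states that over $\C$ this image is Zariski dense if and only if $q\ge k(n,d)$. This connection is due to~\cite{CCH18}.

Suppose $q<k(n,d)$. Then $E_q$ lies in the zero set of a nonzero real polynomial $p$ on the real vector space $\K^D$. If $\delta_q=0$, there are points $e_i$ such that every point of the unit ball is within $o(1)$ of a zero of $p(e_i+\cdot)$. Normalize the coefficient vectors of these polynomials and pass to a convergent subsequence. The limit is a nonzero polynomial that vanishes on the unit ball, which is impossible. So $\delta_q>0$, and Part 1 follows.

Suppose $q\ge k(n,d)$. Some $D\times D$ minor of the Jacobian of $Z$ is a nonzero polynomial, so $Z$ is a submersion on a dense open subset of $\K^{(n+1)q}$. Hence some open set of query tuples is diffeomorphic to a product $T\times Y$, where $T\subseteq\K^D$ is a ball and $Z$ becomes the projection onto $T$. Scaling all the $y_i$ makes the radius of $T$ as large as we like.

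The change of variables identifies the states supported on this open set with $L^2(T)\otimes L^2(Y)$. There, $q$ parallel phase queries multiply by the character $z(A)$, for $z\in T$. So we obtain the state $\phi_A$ of Section~\ref{sec:main} exactly, for every $A$ and any unit $\phi\in L^2(T)$. Since $\Lambda_w(T)\to1$ as the radius grows, Part 2 follows.\qed

\paragraph{Integer polynomials.} This example explains the compact set in the definition of $P_q$. Let $A:\Z\to\Z$ be a polynomial with integer coefficients and degree at most $d$, where $d\ge2$. Given an integer bound $B\ge1$ on the coefficients, the single value $A(2B+1)$ determines them. So $P_1=1$.

Without a bound, two adaptive queries still succeed with probability close to $1$ on every $A$. By Lagrange interpolation, for each $m>d$ there is a constant $c_m$ such that $c_m|A(x)|$ bounds the coefficients for all but at most $d$ points $x\in\{1,\dots,m\}$. A random first query thus supplies a valid $B$ with probability at least $1-d/m$.

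In contrast, every parallel algorithm with $q\le d$ queries has worst-case success probability $0$ over the whole group. Its input state is arbitrarily close to one that uses only a finite set of query points. For the oracle restricted to that set, $E_q$ is a finite union of tori of dimension at most $q$, inside a torus of dimension $d+1$. Corollary~\ref{cor:discrete} gives the value $0$.

\subsection{Polynomial Extrapolation}

Here $A$ is a univariate polynomial of degree at most $d$, and we want $A(0)$. We identify characters with linear functionals. Then $\Ch$ is spanned by the evaluation functional $\ev_0$.

\begin{theorem}\label{thm:extrap}
\leavevmode
\begin{enumerate}
\item Over $\R$, with queries in $[1,2]$ and any precision, $P_q=0$ if $2q\le d$, and $P_q=1$ otherwise.
\item Let $\F$ have $N$ elements, allow queries in $\F\setminus\{0\}$, and let $d=2q-1$ with $2\le q\le\sqrt N$. If $\PGL_2(\F)$ has a subgroup of order $q$, then
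\[
\frac1q-\frac5N\le P_q\le\frac1q.
\]
Otherwise,
\[
\frac1{2q}-\frac6N\le P_q\le\frac1{2q}+\frac3{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

The group $\PGL_2(\F)$ has order $N(N^2-1)$. So for $q=5$ and $N\equiv\pm2\pmod5$, the success probability tends to $1/10$, whereas the conjecture in~\cite{Zha15} predicts $1/5$. The consequence that Zhandry drew from his conjecture is nevertheless true: for odd $d\ge3$, there is no sharp threshold over any large finite field.

\paragraph{The real case.} If $2q\ge d+1$, use Theorem~\ref{thm:interp}, whose proof allows the query points to lie in $(1,2)$. Suppose $2q\le d$. If $\delta_q=0$, then $\ev_0$ lies in the closure of $E_q-E_q$, which is $E_{2q}$. By compactness, every functional in $E_{2q}$ annihilates some monic polynomial of degree $2q$ with all its roots in $[1,2]$. But $\ev_0$ does not. So $\delta_q>0$ and $P_q=0$.

\paragraph{Reduction to rational functions.} Over $\F$, the set $E_q$ consists of the linear combinations of at most $q$ evaluations at nonzero points. By Corollary~\ref{cor:discrete}, $NP_q$ is the largest number of elements of $E_q$ on a line with direction $\ev_0$.

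Call a fiber of a degree-$q$ rational function $\varphi\in\F(x)$ \emph{split} if it consists of $q$ distinct points of $\mathbb P^1(\F)$. Let $m^*$ be the largest number of split fibers of any such function. Split fibers are also counted, by Galois theory, in work on locally recoverable codes~\cite{Mic18,LMTZ26}.

\begin{lemma}\label{lem:split}
We have $m^*-3\le NP_q\le\min(m^*,N/q)$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_n\in E_q$ be distinct points on such a line. Since $m^*\ge1$, we may assume $n\ge2$. Write each $e_i$ as a combination of at most $q$ evaluations with nonzero weights, and call the evaluation points its nodes.

Suppose that $e_i$ and $e_j$, with $i\ne j$, had at most $2q-1$ nodes in total. The monic polynomial with these roots would be annihilated by $e_i-e_j$, which is a nonzero multiple of $\ev_0$. This is impossible. So the node sets are disjoint and have size $q$, and $n\le N/q$.

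Let $B_i$ be the monic polynomial whose roots are the nodes of $e_i$. For $1\le k\le q-1$ we have $e_1(x^kB_i)=e_i(x^kB_i)=0$. Write $e_1=\sum_jy_j\ev_{x_j}$. The matrix $(y_jx_j^k)$ has rank $q-1$, and a polynomial $B$ of degree at most $q$ can take any values at the $x_j$. So the conditions $e_1(x^kB)=0$ define a space of dimension $2$. It is spanned by the coprime polynomials $B_1$ and $B_2$. Every node set is therefore a split fiber of $B_1/B_2$, and $n\le m^*$.

For the other direction, assume $m^*\ge4$ and take $\varphi$ with $m^*$ split fibers. Discard those that contain $0$ or $\infty$. After composing with a M\"obius map, one of the remaining fibers lies over $\infty$. Thus $\varphi=B/C$ in lowest terms, where $C$ has $q$ distinct nonzero roots in $\F$. For at least $m^*-3$ values $t\in\F$, the polynomial $B-tC$ also has $q$ distinct nonzero roots in $\F$.

For these $t$, let $e_t(A)$ be the sum of the residues of $A\,dx/\bigl(x\,C\,(B-tC)\bigr)$ at the roots of $B-tC$. Then $e_t\in E_q$. The denominator has degree $2q+1$, so there is no residue at infinity. The residue theorem gives
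\[
e_t(A)=-\sum_{C(y)=0}\frac{A(y)}{y\,C'(y)B(y)}-\frac{A(0)}{C(0)\bigl(B(0)-tC(0)\bigr)}.
\]
Hence the $e_t$ are distinct points on one line with direction $\ev_0$.
\end{proof}

\paragraph{When a subgroup of order $q$ exists.} By L\"uroth's theorem, its fixed field in $\F(x)$ is $\F(\varphi)$ for some $\varphi$ of degree $q$. Every free orbit in $\mathbb P^1(\F)$ is a split fiber of $\varphi$. Each non-identity element fixes at most two points. So $m^*\ge(N+1-2(q-1))/q\ge N/q-2$, and Lemma~\ref{lem:split} gives the first pair of bounds.

\paragraph{The upper bound when no such subgroup exists.} Let $\varphi$ have $m^*$ split fibers. The extension $\F(x)/\F(\varphi)$ is separable, since it has a split fiber. It is not Galois, since its Galois group would be a subgroup of $\PGL_2(\F)$ of order $q$. So $x$ has a conjugate $x'\notin\F(x)$. The field $\F(x,x')$ has the same degree $a$ over $\F(x)$ and over $\F(x')$, and $2\le a\le q-1$.

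We use three facts from~\cite[Sections 3.9, 3.11 and 5.2]{Sti09}. First, a place that splits completely in two separable extensions splits completely in their compositum. So $\F(x,x')$ has at least $m^*qa$ places of degree one, and in particular its constant field is $\F$. Second, Riemann's inequality bounds its genus by $(a-1)^2$. Third, the Hasse--Weil bound then gives
\[
m^*qa\le N+1+2(a-1)^2\sqrt N.
\]
Thus $m^*\le(N+1)/(2q)+2\sqrt N$, and Lemma~\ref{lem:split} gives the upper bound.

\paragraph{The lower bound for every field.} We replace the missing subgroup by a subgroup of an elliptic curve, as Ben-Sasson, Carmon, Kopparty and Levit do for the fast Fourier transform~\cite{BCKL21}. Let $p$ be the characteristic. Choose $t\equiv N+1\pmod q$ with $|t|\le q$ and $p\nmid t$. If $p\mid q$, the last condition is automatic. Otherwise, one of two consecutive choices of $t$ satisfies it.

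For every $t$ prime to $p$ with $|t|\le2\sqrt N$, there is an elliptic curve $\Es$ over $\F$ with $N+1-t$ points~\cite[Theorem 4.1]{Wat69}. For our $t$, the commutative group $\Es(\F)$ has a subgroup $Y$ of order $q$. Let $\iota:\Es\to\Es/Y$ be the quotient isogeny, and let $x$ denote the Weierstrass coordinate on either curve. The function $x\circ\iota$ is even and has degree $2q$. So it equals $\varphi\circ x$ for some $\varphi\in\F(x)$ of degree $q$.

If $u\in\Es(\F)$ and $2u\notin Y$, then $x$ is injective on $u+Y$, and its image is a split fiber of $\varphi$. At most $4q$ points have $2u\in Y$, and each fiber arises from at most $2q$ points. Hence $m^*\ge(N+1-5q)/(2q)\ge N/(2q)-3$. Lemma~\ref{lem:split} completes the proof of Theorem~\ref{thm:extrap}.\qed

\end{document}
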